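\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,mathtools,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
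\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\DE}{\Der(\bbE)}
\newcommand{\DEG}{\Der(\bbE_G)}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Loco}[1]{\operatorname{Loc}_{\otimes}\langle #1\rangle}
\newcommand{\SET}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title[A direct proof of stratification for spectral Mackey functors]
{A direct proof of stratification\\ for spectral Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthel, Heard and Sanders proved that spectral $G$-Mackey functors with
coefficients in a commutative ring spectrum $\bbE$ are stratified when the
category of $\bbE$-modules is stratified and has noetherian spectrum. We give a
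short proof which uses no descent theorem. One classical isomorphism shows that,
for every~$\bbE$, a localizing tensor-ideal of spectral Mackey functors amounts
to a family of localizing tensor-ideals of $\bbE$-modules indexed by the
conjugacy classes of subgroups. The same isomorphism determines the points of the
Balmer spectrum, and the theorem follows on comparing supports. The argument does
not need the noetherian hypothesis and applies unchanged to compact Lie groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The objects of a stable homotopy category can rarely be listed. It is often
possible, however, to decide which objects can be constructed from which others
by means of coproducts, cones and tensor products, that is, to classify the
localizing $\otimes$-ideals. Neeman \cite{Nee92a} did this for the derived
category of a commutative noetherian ring, Hovey and Strickland \cite{HS99} for
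$E(n)$-local spectra, and Greenlees \cite{Gre19} for rational $G$-spectra. In
each case the ideals correspond to the subsets of a space.

Barthel, Heard and Sanders \cite{BHS23} gave these results a common form. They
call a category \emph{stratified} if the support of Balmer and Favi \cite{BF11}
matches its localizing $\otimes$-ideals with the subsets of its Balmer spectrum.
Their main result on spectral Mackey functors concerns a finite group $G$, a
commutative ring spectrum $\bbE$, and the derived category $\DEG$ of the ring
$G$-spectrum obtained by letting $G$ act trivially on $\bbE$. This is the category
of spectral $G$-Mackey functors with coefficients in~$\bbE$
\cite[Proposition~14.3]{BHS23}. They prove that if $\DE$ is stratified and
$\Spc(\DE^c)$ is noetherian, then $\DEG$ is stratified
\cite[Theorem~15.1]{BHS23}.
\[\ast\ast\ast\]

The purpose of this paper is to give a simpler proof of that theorem. It comes
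out in the following stronger form (Theorem~\ref{thm:strat}):

\begin{thmx}\label{thmx:strat}
Let $G$ be a finite group, or more generally a compact Lie group, and let
$\bbE\in\CAlg(\Sp)$. Then $\DEG$ is stratified if and only if $\DE$ is stratified.
\end{thmx}

The simplification comes from forgetting about stratification until the last
step. The ideals of the two categories can be compared directly, whether or not
either collection can be classified (Theorem~\ref{thm:ideals}):

\begin{thmx}\label{thmx:ideals}
For every such $G$ and $\bbE$, the geometric fixed point functors induce an
inclusion-preserving bijection
\[
\big\{\text{localizing $\otimes$-ideals of $\DEG$}\big\}
\xrightarrow{\ \sim\ }
\prod_{(H)}\big\{\text{localizing $\otimes$-ideals of $\DE$}\big\},
\]
where $(H)$ runs over the conjugacy classes of closed subgroups of $G$.
\end{thmx}

Here is the idea. Let $a_H$ be the orbit $G/H_+$ with its smaller isotropy
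collapsed. These objects generate $\DEG$ as a localizing $\otimes$-ideal, and
\begin{equation}\tag{$\dagger$}\label{eq:key}
a_H\otimes t\;\simeq\; a_H\otimes\triv_G(\Phi^H t)
\end{equation}
for every $t\in\DEG$. Membership of $t$ in a given ideal is therefore a separate
condition on each $\Phi^H t$, and this gives Theorem~\ref{thmx:ideals}. Applied to
the ideal generated by a prime, \eqref{eq:key} also shows that the prime is pulled
back along some $\Phi^H$. The support map of $\DEG$ is then a product of copies of
the support map of $\DE$, which gives Theorem~\ref{thmx:strat}.

\subsection*{Relation to earlier work}

The original proof determines the primes following \cite{BS17,PSW22}, proves the
local-to-global principle for noetherian spectra, reduces minimality to local
categories, and descends it along finite \'etale extensions
\cite[Sections~3--6, 13 and~15]{BHS23}. The theorem has since been recovered from
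more general results. Barthel, Castellana, Heard, Naumann and Pol \cite{BCHNP}
treat arbitrary commutative ring $G$-spectra for finite $G$, under noetherian
hypotheses. Barthel, Heard, Sanders and Zou \cite[Section~11]{BHSZ} treat compact
Lie groups by means of homological stratification, so the passage to compact Lie
groups in Theorem~\ref{thmx:strat} is theirs.

The shortest earlier route known to us applies nil-descent to the functors
$\Phi^H$; see \cite[Theorem~2.24]{Bar21}, \cite[Theorem~17.20]{BCHS},
\cite[Theorem~1.2]{Gom25} and \cite{BHSZ}. For this one has to check a generation
property and control the Balmer spectrum, and one has to prove the descent theorem
itself. In the argument below the first two tasks take a few lines each and the
third disappears. Local categories, separable algebras, cosupport, homological
spectra and surjectivity theorems for maps of spectra play no role, and neither
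does any criterion for stratification. We use no result of \cite{BHS23} in the
proofs. The external inputs are standard facts about finite localizations
(Section~\ref{sec:ttg}) and about $G$-spectra (Remark~\ref{rem:classical}).

The ingredients are not new. The isomorphism \eqref{eq:key} goes back to Lewis and
May \cite[II.9]{LMS86}. Cutting an ideal into pieces of a single isotropy type is
how Greenlees \cite{Gre19} treats rational $G$-spectra, and the generation
property is also the starting point of \cite[Section~11]{BHSZ}. The list of primes
is due to Strickland and Balmer--Sanders \cite{BS17} for the sphere and a finite
group, and was extended in \cite{BGH20}, \cite{PSW22} and
\cite[Theorem~13.11]{BHS23}. A related reduction to geometric fixed points, for
homological Bousfield classes, appears in \cite{BCHSZ}. What we add is the remark
that \eqref{eq:key} controls all localizing $\otimes$-ideals and all primes at
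once. We have not found Theorem~\ref{thmx:ideals} in the literature.

\subsection*{Outline of the document}

Section~\ref{sec:ttg} recalls the definitions. Section~\ref{sec:gfp} establishes
the properties of the objects $a_H$. We apply them to localizing $\otimes$-ideals
in Section~\ref{sec:ideals} and to primes in Section~\ref{sec:primes}, and we
compare supports in Section~\ref{sec:strat}.

\section{Tensor triangular geometry}\label{sec:ttg}

In this section $\cat T$ and $\cat S$ are rigidly-compactly generated
tensor-triangulated categories.

\begin{Ter}
A \emph{geometric functor} $F\colon\cat T\to\cat S$ is an exact symmetric monoidal
functor which preserves coproducts. It preserves dualizable, hence compact,
objects. We write $\Loco{\cat E}$ for the localizing $\otimes$-ideal generated by
a class of objects~$\cat E$. Localizing subcategories are closed under retracts.
\end{Ter}

\begin{Rem}\label{rem:spc}
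The points of the Balmer spectrum $\Spc(\cat T^c)$ are the prime thick
$\otimes$-ideals of $\cat T^c$, and $\supp(x)=\SET{\cat P}{x\notin\cat P}$ for
$x\in\cat T^c$; see \cite{Bal05}. The \emph{Thomason subsets} are the unions of
sets of the form $\supp(x)$. They are closed under unions and finite
intersections. A geometric functor $F$ induces a continuous map
$\varphi\colon\Spc(\cat S^c)\to\Spc(\cat T^c)$ by taking preimages, and
$\varphi^{-1}(\supp(x))=\supp(Fx)$. Thus $\varphi^{-1}$ preserves Thomason subsets.
\end{Rem}

\begin{Rem}\label{rem:neeman}
If $\cat I$ is a thick $\otimes$-ideal of $\cat T^c$, then the localizing
subcategory it generates is closed under tensoring with compact objects, and so
equals $\Loco{\cat I}$. By \cite[Lemma~2.2]{Nee92b} we have
$\Loco{\cat I}\cap\cat T^c=\cat I$.
\end{Rem}

\begin{Rem}\label{rem:idempotents}
A Thomason subset $Y$ determines an exact triangle
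$e_Y\to\unit\to f_Y\to\Sigma e_Y$ such that $\Loco{e_Y}$ and the kernel of
$f_Y\otimes-$ are both equal to $\Loco{x\in\cat T^c\mid\supp(x)\subseteq Y}$; see
\cite{BF11}. We need three properties:
\begin{enumerate}
\item If $Y\subseteq Z$ then $e_Y\otimes f_Z=0$. This is clear from the
description just given.
\item Up to isomorphism, $e_Y\otimes f_Z$ depends only on the set $Y\setminus Z$
\cite[Lemma~7.4 and Corollary~7.5]{BF11}.
\item If $F$ is geometric then $F(e_Y)\simeq e_{\varphi^{-1}(Y)}$ and
$F(f_Y)\simeq f_{\varphi^{-1}(Y)}$ \cite[Proposition~5.11]{BS17}.
\end{enumerate}
\end{Rem}

\begin{Def}\label{def:strat}
The space $\Spc(\cat T^c)$ is \emph{weakly noetherian} if every singleton
$\{\cat P\}$ has the form $Y\setminus Z$ with $Y$ and $Z$ Thomason. In that case
we put $g(\cat P)\coloneqq e_Y\otimes f_Z$ and
\[
\Supp(t)\coloneqq\SET{\cat P\in\Spc(\cat T^c)}{g(\cat P)\otimes t\neq0},
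\qquad
\Supp(\cat E)\coloneqq\bigcup_{t\in\cat E}\Supp(t).
\]
Since the kernel of $g(\cat P)\otimes-$ is a localizing $\otimes$-ideal, we have
$\Supp(\Loco{\cat E})=\Supp(\cat E)$. The category $\cat T$ is \emph{stratified}
if its spectrum is weakly noetherian and $\Supp$ is a bijection from the
localizing $\otimes$-ideals of $\cat T$ to the subsets of $\Spc(\cat T^c)$.
\end{Def}

\section{Geometric fixed points}\label{sec:gfp}

From now on $G$ is a compact Lie group and all subgroups are closed. We use two
facts about subgroups, both obvious when $G$ is finite: every nonempty collection
of subgroups has a minimal member, and no subgroup is conjugate to a proper
subgroup of itself. In general they follow by comparing dimensions and numbers of
components.

\begin{Not}\label{not:families}
Fix a set $\calH$ of representatives for the conjugacy classes of subgroups. Write
$K\le_G H$ if $K$ is conjugate to a subgroup of $H$, and let $\calF_{<H}$ be the
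family of subgroups conjugate to a proper subgroup of $H$. There is a cofiber
sequence of pointed $G$-spaces
\[
(E\calF_{<H})_+\to S^0\to\widetilde E\calF_{<H}
\]
in which $E\calF_{<H}$ is a $G$-CW complex with cells of type $G/K$ for
$K\lneq H$. The space $(\widetilde E\calF_{<H})^K$ is contractible for
$K\in\calF_{<H}$ and is $S^0$ otherwise. Let $\widetilde E_H$ denote
$\widetilde E\calF_{<H}$ regarded as an $H$-space. It has $H$-fixed points $S^0$
and contractible fixed points for all proper subgroups of $H$.
\end{Not}

\begin{Rem}\label{rem:classical}
Let $\Sp_G$ be the $\infty$-category of genuine $G$-spectra and let
$\triv_G\colon\Sp\to\Sp_G$ be the colimit-preserving symmetric monoidal functor,
so that $\res^G_H\triv_G\simeq\triv_H$. We omit $\Sigma^\infty$ from the notation.
The following facts are classical; see \cite[II.4 and II.9]{LMS86}, and
\cite{MNN17} for an $\infty$-categorical account.
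\begin{enumerate}
\item Restriction has a left adjoint $\ind_H^G$, and
$\ind_H^G\res^G_H t\simeq G/H_+\otimes t$ naturally in~$t$.
\item The functor $\Phi^H\colon\Sp_G\to\Sp$ given by
$\Phi^H t=(\widetilde E_H\otimes\res^G_H t)^H$ is symmetric monoidal and preserves
colimits. We have $\Phi^H\triv_G\simeq\Id$, and $\Phi^H X\simeq X^H$ for a pointed
$G$-CW complex $X$.
\item There is a natural equivalence
$\widetilde E_H\otimes\triv_H(\Phi^H t)\simeq\widetilde E_H\otimes\res^G_H t$.
\end{enumerate}
For the reader's convenience we recall why (c) holds. View
$\widetilde E_H\otimes\triv_H(-)$ as a functor from $\Sp$ to the full subcategory
$\widetilde E_H\otimes\Sp_H$ of $\Sp_H$. Its right adjoint is $(-)^H$. This
adjoint is conservative, because the objects of the subcategory restrict to zero
on every proper subgroup, and the unit is an equivalence by (b). Hence the counit
is an equivalence, which is (c).
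\end{Rem}

\begin{Rem}\label{rem:modules}
Fix $\bbE\in\CAlg(\Sp)$ and put $\bbE_G\coloneqq\triv_G\bbE$. Then $\DE$ and
$\DEG$ are the homotopy categories of $\Mod_{\Sp}(\bbE)$ and
$\Mod_{\Sp_G}(\bbE_G)$. Both are rigidly-compactly generated. We regard a pointed
$G$-space $X$ as an object of $\DEG$ via $\bbE_G\otimes X$; the orbits $G/H_+$ are
then compact generators. There is a symmetric monoidal equivalence
\[
\Mod_{\Sp_G}(\bbE_G)\simeq\Sp_G\otimes\Mod_{\Sp}(\bbE),
\]
where the tensor product is that of presentable $\infty$-categories
\cite[Theorem~4.8.4.6 and \S4.8.5]{Lur17}. Colimit-preserving functors, and
natural equivalences between them, therefore pass to modules on applying
$-\otimes\Mod_{\Sp}(\bbE)$. In particular we obtain geometric functors
\[
\DE\xrightarrow{\ \triv_G\ }\DEG\xrightarrow{\ \Phi^H\ }\DE
\]
with $\Phi^H\triv_G\simeq\Id$ and $\Phi^H X\simeq X^H$. Note that $\unit$ is a
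retract of $\Phi^H(G/K_+)$ if $H\le_G K$, since $(G/K)^H$ is then nonempty, and
that $\Phi^H(G/K_+)=0$ otherwise.
\end{Rem}

\begin{Def}
For $H\le G$, let $a_H\coloneqq G/H_+\otimes\widetilde E\calF_{<H}\in\DEG$.
\end{Def}

\begin{Lem}\label{lem:aH}
Let $H\in\calH$ and $t\in\DEG$.
\begin{enumerate}
\item There is an isomorphism $a_H\otimes t\simeq a_H\otimes\triv_G(\Phi^H t)$.
\item We have $\Phi^K a_H=0$ for $K\in\calH\setminus\{H\}$, and $\unit$ is a
retract of $\Phi^H a_H$.
\item Let $\cat L$ be a localizing $\otimes$-ideal containing $G/K_+$ for all
$K\lneq H$. Then $G/H_+\otimes t\in\cat L$ if and only if $a_H\otimes t\in\cat L$.
\item We have $\unit\in\Loco{a_K\mid K\in\calH}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For a $G$-spectrum $t$, Remark~\ref{rem:classical} gives natural equivalences
\begin{align*}
a_H\otimes t
&\simeq\ind_H^G(\widetilde E_H\otimes\res^G_H t)\\
&\simeq\ind_H^G(\widetilde E_H\otimes\triv_H\Phi^H t)
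\simeq a_H\otimes\triv_G\Phi^H t.
\end{align*}
Both ends preserve colimits in $t$, so the equivalence passes to modules by
Remark~\ref{rem:modules}.

(b) The factor $\Phi^K(G/H_+)$ vanishes unless $K\le_G H$, and the factor
$\Phi^K(\widetilde E\calF_{<H})$ vanishes if $K\in\calF_{<H}$. This leaves only
$K=H$, where $\Phi^H a_H\simeq\Phi^H(G/H_+)$.

(c) The fiber of $G/H_+\otimes t\to a_H\otimes t$ is
$G/H_+\otimes(E\calF_{<H})_+\otimes t$. It lies in $\cat L$ because
$(E\calF_{<H})_+$ is built from the $G/K_+$ with $K\lneq H$.

(d) If $\cat L\coloneqq\Loco{a_K\mid K\in\calH}$ did not contain $\unit=G/G_+$,
there would be a minimal subgroup $H$ with $G/H_+\notin\cat L$. After conjugating
we may assume $H\in\calH$. Since $a_H\in\cat L$, this contradicts (c) for
$t=\unit$.
\end{proof}

\section{Localizing ideals}\label{sec:ideals}

We can now prove Theorem~\ref{thmx:ideals}. For a localizing $\otimes$-ideal
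$\cat L$ of $\DEG$ and $H\in\calH$, put
\[
\cat L_H\coloneqq\SET{s\in\DE}{a_H\otimes\triv_G(s)\in\cat L}.
\]
This is a localizing $\otimes$-ideal of $\DE$ because $\triv_G$ is geometric.

\begin{Thm}\label{thm:ideals}
The assignments
\[
\cat L\mapsto(\cat L_H)_{H\in\calH}
\qquad\text{and}\qquad
(\cat M_H)_{H\in\calH}\mapsto\bigcap_{H\in\calH}(\Phi^H)^{-1}(\cat M_H)
\]
are mutually inverse inclusion-preserving bijections between localizing
$\otimes$-ideals of $\DEG$ and $\calH$-indexed families of localizing
$\otimes$-ideals of $\DE$. The ideal $\Loco{\cat E}$ corresponds to the family
$(\Loco{\Phi^H\cat E})_{H\in\calH}$.
\end{Thm}

\begin{proof}
Both assignments preserve inclusions. Given $\cat L$ and $t\in\DEG$, the objects
$u$ with $u\otimes t\in\cat L$ form a localizing $\otimes$-ideal. Parts (d) and
(a) of Lemma~\ref{lem:aH} therefore give
\[
t\in\cat L
\iff a_H\otimes t\in\cat L\text{ for all }H\in\calH
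\iff \Phi^H t\in\cat L_H\text{ for all }H\in\calH.
\]
Thus $\cat L=\bigcap_H(\Phi^H)^{-1}(\cat L_H)$. Conversely, start from a family
$(\cat M_K)$ and let $\cat L\coloneqq\bigcap_K(\Phi^K)^{-1}(\cat M_K)$. Using
$\Phi^K\triv_G\simeq\Id$ and then Lemma~\ref{lem:aH}(b), we get
\[
s\in\cat L_H
\iff\Phi^K(a_H)\otimes s\in\cat M_K\text{ for all }K\in\calH
\iff s\in\cat M_H.
\]
Finally, $\cat E\subseteq\cat L$ if and only if $\Phi^H\cat E\subseteq\cat L_H$
for all $H$. So the smallest ideal containing $\cat E$ corresponds to the smallest
family containing the classes $\Phi^H\cat E$.
\end{proof}

\begin{Rem}\label{rem:conservative}
Taking $\cat E=\{t\}$ recovers the familiar fact that $t=0$ if and only if
$\Phi^H t=0$ for all $H\in\calH$.
\end{Rem}

\begin{Exa}
The theorem applies to the sphere spectrum. It says that classifying the
localizing $\otimes$-ideals of the equivariant stable homotopy category $\SH_G$ is
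exactly as hard as classifying those of $\SH$.
\end{Exa}

\section{The points of the Balmer spectrum}\label{sec:primes}

Let $\varphi_H\colon\Spc(\DE^c)\to\Spc(\DEG^c)$ and
$\pi\colon\Spc(\DEG^c)\to\Spc(\DE^c)$ be the maps induced by $\Phi^H$ and
$\triv_G$. By Remark~\ref{rem:modules},
\begin{equation}\label{eq:coordinates}
\pi(\varphi_H(\fp))=\fp,
\qquad\text{and}\qquad
\varphi_H(\fp)\in\supp(G/K_+)\iff H\le_G K.
\end{equation}

\begin{Prop}\label{prop:primes}
The map $\calH\times\Spc(\DE^c)\to\Spc(\DEG^c)$ sending $(H,\fp)$ to
$\varphi_H(\fp)$ is a bijection.
\end{Prop}

\begin{proof}
By \eqref{eq:coordinates}, the prime $\varphi_H(\fp)$ determines $\fp$ and the
conjugacy class of $H$. So the map is injective.

Let $\cat P$ be a prime of $\DEG^c$. Since $G/G_+=\unit\notin\cat P$, there is a
minimal subgroup $H$ with $G/H_+\notin\cat P$, and we may take $H\in\calH$. For
compact $x$, primality, Remark~\ref{rem:neeman} and Lemma~\ref{lem:aH}(c) give
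\[
x\in\cat P
\iff G/H_+\otimes x\in\cat P
\iff G/H_+\otimes x\in\Loco{\cat P}
\iff a_H\otimes x\in\Loco{\cat P}.
\]
By Lemma~\ref{lem:aH}(a), the last condition is unchanged if we replace $x$ by the
compact object $\triv_G\Phi^H x$. Hence $x\in\cat P$ if and only if
$\triv_G\Phi^H x\in\cat P$. This says that $\cat P=\varphi_H(\pi(\cat P))$.
\end{proof}

\begin{Cor}\label{cor:weakly}
The space $\Spc(\DEG^c)$ is weakly noetherian if and only if $\Spc(\DE^c)$ is.
\end{Cor}

\begin{proof}
If $\{\fp\}=Y\setminus Z$ with $Y$ and $Z$ Thomason, then \eqref{eq:coordinates}
and Proposition~\ref{prop:primes} show that
\[
\{\varphi_H(\fp)\}=
\Big(\pi^{-1}(Y)\cap\supp(G/H_+)\Big)\setminus
\Big(\pi^{-1}(Z)\cup\bigcup_{K\lneq H}\supp(G/K_+)\Big),
\]
which is a difference of Thomason subsets. Conversely, if
$\{\varphi_G(\fp)\}=Y\setminus Z$ then
$\{\fp\}=\varphi_G^{-1}(Y)\setminus\varphi_G^{-1}(Z)$.
\end{proof}

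\begin{Rem}
If $G$ is finite and $\Spc(\DE^c)$ is noetherian, then $\Spc(\DEG^c)$ is a finite
union of continuous images of a noetherian space, and so is noetherian as well.
\end{Rem}

\section{Stratification}\label{sec:strat}

It remains to check that the bijections of the last two sections are compatible
with supports.

\begin{Lem}\label{lem:support}
Suppose that $\Spc(\DE^c)$ is weakly noetherian. For $H,K\in\calH$ and
$\fp\in\Spc(\DE^c)$ we have
\[
\Phi^K\big(g(\varphi_H(\fp))\big)\simeq
\begin{cases}
g(\fp)&\text{if }K=H,\\
0&\text{if }K\neq H.
\end{cases}
\]
Consequently $\varphi_H^{-1}(\Supp(t))=\Supp(\Phi^H t)$ for all $t\in\DEG$.
\end{Lem}

\begin{proof}
Write $\{\varphi_H(\fp)\}=Y\setminus Z$ as in Corollary~\ref{cor:weakly}. By
Remark~\ref{rem:idempotents}(c), the object in question is
$e_{\varphi_K^{-1}(Y)}\otimes f_{\varphi_K^{-1}(Z)}$. By
Proposition~\ref{prop:primes}, the set
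$\varphi_K^{-1}(Y)\setminus\varphi_K^{-1}(Z)$ is $\{\fp\}$ if $K=H$ and is empty
otherwise. The formula follows from Remark~\ref{rem:idempotents}(a) and~(b).
Together with Remark~\ref{rem:conservative}, it shows that
$g(\varphi_H(\fp))\otimes t=0$ if and only if $g(\fp)\otimes\Phi^H t=0$.
\end{proof}

\begin{Thm}\label{thm:strat}
Let $G$ be a compact Lie group and let $\bbE\in\CAlg(\Sp)$. Then $\DEG$ is
stratified if and only if $\DE$ is stratified.
\end{Thm}

\begin{proof}
By Corollary~\ref{cor:weakly} we may assume that both spectra are weakly
noetherian. Consider the square
\[
\begin{tikzcd}[column sep=large]
\{\text{localizing $\otimes$-ideals of $\DEG$}\}
  \ar[r,"\Supp"]\ar[d,"\cat L\mapsto(\cat L_H)"']
& \{\text{subsets of $\Spc(\DEG^c)$}\}\ar[d,"(\varphi_H^{-1})"]\\
\prod_{\calH}\{\text{localizing $\otimes$-ideals of $\DE$}\}
  \ar[r,"\prod\Supp"]
& \prod_{\calH}\{\text{subsets of $\Spc(\DE^c)$}\}.
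\end{tikzcd}
\]
It commutes, since $\cat L_H=\Loco{\Phi^H\cat L}$ by Theorem~\ref{thm:ideals} and
hence
\[
\Supp(\cat L_H)=\Supp(\Phi^H\cat L)=\varphi_H^{-1}(\Supp(\cat L))
\]
by Lemma~\ref{lem:support}. The vertical maps are bijections by
Theorem~\ref{thm:ideals} and Proposition~\ref{prop:primes}. So the top map is a
bijection if and only if the bottom map is, and the bottom map is a nonempty
product of copies of the support map of $\DE$.
\end{proof}

\begin{Rem}
Stratification can equivalently be defined by two conditions
\cite[Theorem~4.1]{BHS23}: the \emph{local-to-global principle}, which asks that
$\Loco{t}=\Loco{g(\cat P)\otimes t\mid\cat P}$ for all $t$, and the
\emph{minimality} of each $\Loco{g(\cat P)}$ among nonzero localizing
$\otimes$-ideals. That equivalence is not needed to obtain
Theorem~\ref{thm:strat} in this form, because each condition transfers on its own.

Indeed, by Theorem~\ref{thm:ideals} and Lemma~\ref{lem:support}, the ideal
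$\Loco{g(\varphi_H(\fp))}$ corresponds to the family which is $\Loco{g(\fp)}$ at
$H$ and zero elsewhere. It is therefore minimal if and only if $\Loco{g(\fp)}$ is.
Similarly, $\Loco{g(\cat P)\otimes t\mid\cat P}$ corresponds to the family
$(\Loco{g(\fp)\otimes\Phi^H t\mid\fp})_H$, so the local-to-global identity holds
for $t$ if and only if it holds for every $\Phi^H t$. As $\Phi^H\triv_G\simeq\Id$,
the principle holds in $\DEG$ if and only if it holds in $\DE$.
\end{Rem}

\begin{Exa}
The categories $\Der(\mathrm{H}\mathbb{Z})$ and $\Der(L_nS^0)$ are stratified, by
the theorems of Neeman \cite{Nee92a} and Hovey--Strickland \cite{HS99} as
interpreted in \cite[Sections~5 and~10]{BHS23}. Theorem~\ref{thm:strat} thus
recovers the stratification of derived Mackey functors and of $E(n)$-local
spectral Mackey functors.
\end{Exa}

\begin{Rem}
The argument depends on the common section $\triv_G$ of the functors $\Phi^H$.
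Modules over a general ring $G$-spectrum have no such section, and Weyl group
actions enter the description of their spectrum \cite{BCHNP}. We make no claim
about that case.
\end{Rem}

\end{document}
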